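# An exact normal form for quadratic vector equations near edges and cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m$ solve $-1/m=z+a+Sm$ in the complex upper half-plane. Ajanki, Erdős and Krüger proved that, wherever it is small, the density generating a bounded solution is described by two universal shape functions, with error bounds uniform in $a$ and $S$. We give a short proof of this theorem, with the same hypotheses and error terms. Near each point of the support where the density is small, we show that $m(z)$ is a holomorphic function of a root of an exact quadratic or cubic equation. The shape functions are then the triple angle formulas for $\sinh$ and $\cosh$. The proof also shows that small local minima of the density cannot cluster.

**Keywords:** Dyson equation, density of states, cubic cusp, normal form.

**AMS Subject Classification:** 45Gxx, 60B20, 15B52.

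## 1 Introduction

The eigenvalue density of a large Hermitian random matrix with independent entries is obtained from the equation

$$-\frac1m=z+a+Sm ,$$

where $S$ encodes the variances of the entries and $a$ the expectations of the diagonal ones. Up to a factor $\pi$, the density is the average of $\operatorname{Im}m$ on the real axis. Ajanki, Erdős and Krüger showed in [AEK17a] that it vanishes like a square root at the edges of its support and like a cubic root at interior zeros.

The main result of their memoir, [AEK19, Theorem 2.6], is much more precise. It describes the density on neighborhoods of size one, uniformly in $a$ and $S$. It therefore covers the transition in which a small gap closes, forms a cusp and becomes a small positive minimum. This uniformity is needed for local laws and for cusp universality [AEK17b, EKS20].

The original proof occupies Chapters 5 and 7–9 of [AEK19]. It derives an approximate cubic equation and follows its roots through several regimes. Alt, Erdős and Krüger [AlEK20] reorganized this argument and extended it to von Neumann algebras, again using a perturbed cubic and selection principles for its roots. Edges and cusps for certain non-symmetric matrices $S$ were recently treated by Huang, Su and Xu [HSX26].

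For sample covariance matrices and deformed Wigner matrices there is an older and simpler method. The Stieltjes transform, or a subordination function, has an explicit inverse, and the singularities of the density are critical values of that inverse [SC95, Bia97, HHN15]. We show that this method proves the general theorem although no explicit inverse is available.

We construct the inverse locally by a reduction of Lyapunov–Schmidt type. Such reductions are familiar from the Drmota–Lalley–Woods theorem [FS09, Section VII.6], and Kargin [Kar26] uses one for unbounded solutions of the matrix equation. A short identity shows that the inverse is at worst cubically degenerate. The change of variables of Chester, Friedman and Ursell [CFU57] and Levinson [Lev60] then turns it into a polynomial, with no error term.

Apart from textbook analysis, we take from the literature only the existence and holomorphy of $m$, which are needed to state the theorem.

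## 2 Set-up and main results

Let $(\mathfrak X,\pi)$ be a probability space, and let $\mathscr B$ be the space of bounded measurable functions $\mathfrak X\to\mathbb C$ with the supremum norm $\|\cdot\|$. We write $\langle u\rangle=\int u\,d\pi$, $\langle u,g\rangle=\langle\bar ug\rangle$ and $\|u\|_2=\langle u,u\rangle^{1/2}$. Operations on functions and inequalities between them are pointwise. The open upper half-plane is $\mathbb H$, and $\mathbb D_r=\{|t|<r\}$. A holomorphic function $H$ on $\mathbb D_r$ is called *real* if $H(\bar t)=\overline{H(t)}$.

We fix a real valued $a\in\mathscr B$ and a linear operator $S$ on $\mathscr B$ satisfying the assumptions of [AEK19]:

- **A1.** $S$ is symmetric, and $Su\ge0$ whenever $u\ge0$.
- **A2.** $S$ has a non-negative symmetric integral kernel, and $\|S\|_{L^2\to\mathscr B}<\infty$.
- **A3.** There are $L\in\mathbb N$ and $\kappa>0$ such that $S^Lu\ge\kappa\langle u\rangle$ whenever $u\ge0$.

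For $z\in\mathbb H$ the **quadratic vector equation (QVE)**

$$-\frac1{m(z)}=z+a+Sm(z)\tag{2.1}$$

has a unique solution $m(z)\in\mathscr B$ with $\operatorname{Im}m(z)>0$, and $m$ is holomorphic in $z$ [HRS07]. The equation gives $|m|\le1/\operatorname{Im}z$, and then $i\eta\,m(i\eta)\to-1$ as $\eta\to\infty$. By Nevanlinna's theorem,

$$m_x(z)=\frac1\pi\int_{\mathbb R}\frac{v_x(d\tau)}{\tau-z}\tag{2.2}$$

for positive measures $v_x$ of mass $\pi$. As in [AEK19, Theorem 2.6], we assume throughout that

$$\sup_{z\in\mathbb H}\|m(z)\|\le\Phi<\infty .\tag{2.3}$$

**Convention 2.1 (Model parameters).** The model parameters are $\kappa$, $L$, $\|a\|$, $\|S\|_{L^2\to\mathscr B}$ and $\Phi$. Positive constants $c,C$ depend only on them. We write $\varphi\lesssim\psi$ for $\varphi\le C\psi$, and $\varphi\sim\psi$ for $\varphi\lesssim\psi\lesssim\varphi$. The notation $\varphi=O(\psi)$ means $|\varphi|\lesssim\psi$. All estimates are uniform in $x\in\mathfrak X$.

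### 2.1 Generating density

Put $v(z)=\operatorname{Im}m(z)$ and $\rho(z)=\langle v(z)\rangle$. We show in Section 4 that $m$ extends continuously to $\overline{\mathbb H}$, that $v_x(d\tau)=v_x(\tau)\,d\tau$, and that $v_x(\tau)\sim\rho(\tau)$. The function $v|_{\mathbb R}$ is the **generating density**, and $\operatorname{supp}v$ is the common support of its components.

**Definition 2.2 (Shape functions).** For $\lambda\ge0$ and $\lambda\in\mathbb R$, respectively, let

$$\Psi_{\rm edge}(\lambda)=\frac{\sqrt{\lambda(1+\lambda)}}{\bigl(1+2\lambda+2\sqrt{\lambda(1+\lambda)}\bigr)^{2/3}+\bigl(1+2\lambda-2\sqrt{\lambda(1+\lambda)}\bigr)^{2/3}+1},$$

$$\Psi_{\min}(\lambda)=\frac{\sqrt{1+\lambda^2}}{\bigl(\sqrt{1+\lambda^2}+\lambda\bigr)^{2/3}+\bigl(\sqrt{1+\lambda^2}-\lambda\bigr)^{2/3}-1}-1 .$$

**Theorem 2.3 (Shape of generating density).** *Assume A1–3 and (2.3).*

*(i) The support is a union of $K'\sim1$ intervals:*

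$$\operatorname{supp}v=\bigcup_{i=1}^{K'}[\alpha_i,\beta_i],\qquad\beta_i-\alpha_i\sim1,\qquad\beta_i<\alpha_{i+1}.$$

*(ii) For every $\varepsilon>0$ there are local minima $\gamma_1,\dots,\gamma_{K''}\in\operatorname{supp}v$ of $\rho$, with $0\le K''\lesssim1$ and $\rho(\gamma_k)\le\varepsilon$. Their distances from each other and from all $\alpha_i,\beta_i$ are $\sim1$. The set $\{\tau\in\operatorname{supp}v:\rho(\tau)\le\varepsilon\}$ is contained in*

$$\bigcup_i[\alpha_i,\alpha_i+C\varepsilon^2]\;\cup\;\bigcup_i[\beta_i-C\varepsilon^2,\beta_i]\;\cup\;\bigcup_k[\gamma_k-C\varepsilon^3,\gamma_k+C\varepsilon^3].\tag{2.4}$$

*(iii) For each $\tau_0\in\{\alpha_i\}\cup\{\beta_i\}\cup\{\gamma_k\}$ there is $h\in\mathscr B$ with $h_x\sim1$ such that*

$$v_x(\tau_0+\omega)=v_x(\tau_0)+h_x\Psi(\omega)+O\bigl(v_x(\tau_0)^2+\Psi(\omega)^2\bigr).\tag{2.5}$$

*The function $\Psi$ and the range of $\omega$ are as follows.*

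- *Edge: at $\tau_0=\alpha_i$ for all $\omega\ge0$, and at $\tau_0=\beta_i$ for all $\omega\le0$, we have $v(\tau_0)=0$ and*
$$\Psi(\omega)=\Delta^{1/3}\Psi_{\rm edge}(|\omega|/\Delta).\tag{2.6}$$
*Here $\Delta$ is the length of the component of $\mathbb R\setminus\operatorname{supp}v$ adjacent to $\tau_0$, and $\Delta=1$ if that component is unbounded.*

- *Minimum: at $\tau_0=\gamma_k$ for all $\omega\in\mathbb R$,*
$$\Psi(\omega)=\rho_k\Psi_{\min}(\omega/\rho_k^3),\qquad\rho_k\sim\rho(\gamma_k).\tag{2.7}$$
*For $\rho_k=0$ this is read as $\Psi(\omega)=2^{-2/3}|\omega|^{1/3}$.*

*(iv) For some $\varepsilon_*\sim1$, the $\gamma_k$ may be taken to be all local minima of $\rho$ in the interior of $\operatorname{supp}v$ at which $\rho\le\min\{\varepsilon,\varepsilon_*\}$.*

Parts (i)–(iii) are [AEK19, Theorem 2.6]. Part (iv) excludes the tight clusters of minima that are left possible in [AEK19, Remark 2.8]. All four parts follow from an exact local description of $m$.

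**Theorem 2.4 (Normal form).** *Assume A1–3 and (2.3). There are $\varepsilon_*,\delta\sim1$ such that for every $\tau_1\in\operatorname{supp}v$ with $\rho(\tau_1)\le\varepsilon_*$ we can write*

$$m(z)=H(w(z)),\qquad P(w(z))=z,\qquad z\in\overline{\mathbb H},\ |z-\tau_1|\le\delta,\tag{2.8}$$

*where, for some $r\sim1$:*

*(a) $P(w)=q\pm w^2$ or $P(w)=q+3pw-w^3$, with $p,q\in\mathbb R$ and $|p|\lesssim1$;*

*(b) $H:\mathbb D_{2r}\to\mathscr B$ is real holomorphic, with $\|H\|\lesssim1$ and $\operatorname{Re}H'\sim1$;*

*(c) $w(z)\in\mathbb D_r$ is continuous in $z$ and has the largest imaginary part among the roots of $P(w)=z$.*

### 2.2 Relationship with the proof in [AEK19]

Several ideas below are due to Ajanki, Erdős and Krüger. They introduced the operator $F$ and used its spectral gap to prove Hölder continuity. They also found that this gap prevents the quadratic and cubic coefficients from vanishing together. Sections 3 and 4 give short proofs of their a priori estimates, and Lemma 5.2 is our counterpart of their stability of the cubic.

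The simplification comes from using $\langle m\rangle$, rather than $z$, as the independent variable. In this variable the solution is holomorphic across edges and cusps.

| | Proof in [AEK19] | Present proof |
|---|---|---|
| Scalar variable | Component along an eigenvector of a non-selfadjoint operator | The average $\langle m\rangle$ |
| Coefficients | Second order perturbation theory | The identity (5.5) |
| Scalar equation | Complex cubic with a Hölder continuous error | Exact real polynomial |
| Choice of root | Four selection principles and stability of Cardano's formulas | Only one root lies in $\mathbb H$ |
| Length of a small gap | Matching of expansions at its two edges | Exactly $4p^{3/2}$ |

We do not address the criteria for (2.3) or the stability theorem in [AEK19], nor the non-commutative setting of [AlEK20].

### 2.3 Outline of proofs

**A priori bounds.** The imaginary part of the QVE gives $v\sim\rho$ and one inequality for $F$ (Section 3). This inequality implies that $m$ is Hölder continuous (Section 4).

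**Normal form.** Where $\rho$ is small, we solve the QVE for the pair $(m,z)$ in terms of $\langle m\rangle$. On a disc of radius $\sim1$, the resulting function $z=\phi(t)$ is dominated by its quadratic or its cubic Taylor term. A conformal change of variable removes all higher terms (Section 5).

**Shapes.** For real $z$, the non-real roots of $P(w)=z$ lie on a line or a hyperbola. Parametrizing this curve gives Theorem 2.3 (Section 6).

## 3 Properties of solution

With $\eta=\operatorname{Im}z$, the imaginary part of (2.1) is

$$v=|m|^2(\eta+Sv).\tag{3.1}$$

**Lemma 3.1 (Size of solution).** *There is $\Sigma\sim1$ such that, for $z\in\mathbb H$,*

$$v\lesssim\eta\quad\text{if }|z|\ge\Sigma,\qquad\qquad|m|\sim1,\quad v\sim\rho\quad\text{if }|z|\le\Sigma.\tag{3.2}$$

*Proof.* By (2.1) and (2.3), $|z+1/m|\lesssim1$. We can therefore choose $\Sigma\sim1$ so that $\|m\|^2\|S\|_{\mathscr B\to\mathscr B}\le1/2$ for $|z|\ge\Sigma$. For such $z$, (3.1) gives $\|v\|\le2\Phi^2\eta$.

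For $|z|\le\Sigma$ the same bound gives $|m|\sim1$, so $v\sim\eta+Sv$. In particular $\eta\lesssim\rho$. Iterating $v\gtrsim Sv$ gives $v\gtrsim S^Lv\gtrsim\rho$. By A2,

$$\|v\|\lesssim\eta+\|v\|_2\lesssim\rho+(\rho\|v\|)^{1/2},$$

and hence $\|v\|\lesssim\rho$. ∎

For $|z|\le\Sigma$ define

$$Fu=|m|\,S(|m|u),\qquad f=\frac{v/|m|}{\|v/|m|\|_2},\qquad u^\perp=u-\langle f,u\rangle f .$$

The operator $F$ is symmetric and preserves positivity. We have $f\sim1$ by (3.2), and $Ff\le f$ by (3.1).

**Lemma 3.2 (Gap of $F$).** *For $z\in\mathbb H$ with $|z|\le\Sigma$, and for $u,g\in L^2$,*

$$\|u\|_2^2-\|Fu\|_2^2\ge c\,\|u^\perp\|_2^2,\tag{3.3}$$

$$\bigl\||m|\,Sg\bigr\|_2\le(1-c)\bigl\|g/|m|\bigr\|_2\qquad\text{if }\langle g\rangle=0.\tag{3.4}$$

*Proof.* We combine a Doeblin minorization with the Schur test. For $u\ge0$, A3 gives $F^{2L}u\gtrsim S^{2L}u\gtrsim\langle u\rangle$. So for some $c\sim1$ the symmetric operator $T=F^{2L}-cf\langle f,\cdot\rangle$ preserves positivity. It satisfies $Tf\le(1-c)f$.

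By Cauchy–Schwarz, $|Tu|^2\le(Tf)\,T(|u|^2/f)$ for $u\in\mathscr B$. Averaging and using the symmetry of $T$ gives $\|T\|_{L^2\to L^2}\le1-c$. Hence, as quadratic forms,

$$c\bigl(1-f\langle f,\cdot\rangle\bigr)\le1-F^{2L}\le L(1-F^2).$$

The last step uses $1-\lambda^L\le L(1-\lambda)$ for $\lambda\ge0$. This proves (3.3).

For (3.4) take $u=g/|m|$. Then $0=\langle f,u\rangle\langle|m|f\rangle+\langle|m|u^\perp\rangle$, so $\|u\|_2\lesssim\|u^\perp\|_2$. Now apply (3.3). ∎

## 4 Regularity of solution

**Proposition 4.1 (Hölder continuity).** *For all $z_1,z_2\in\mathbb H$,*

$$\|m(z_1)-m(z_2)\|\lesssim|z_1-z_2|^{1/3}.$$

*Proof.* It suffices to prove $\|m'(z)\|\lesssim\eta^{-2/3}$. The claim then follows by integrating along the polygon $z_1,\ z_1+id,\ z_2+id,\ z_2$, where $d=|z_1-z_2|$.

Differentiating (2.2) gives $|m'|\le v/\eta$. For $|z|\ge\Sigma$ this is $\lesssim\min\{1,\eta^{-1}\}\le\eta^{-2/3}$.

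Let $|z|\le\Sigma$ and put $u=m'/|m|$. Differentiating (2.1) gives

$$m'/m^2=1+Sm'.\tag{4.1}$$

Thus $|u|=\bigl||m|+Fu\bigr|$, so $\|u\|_2-\|Fu\|_2\le\Phi$. By (3.3),

$$\|u^\perp\|_2^2\lesssim\|u\|_2 .\tag{4.2}$$

Next multiply (4.1) by $v$ and average. The symmetry of $S$ and $Sv=v/|m|^2-\eta$ yield

$$\Bigl\langle\frac v{|m|}\,Uu\Bigr\rangle=\eta\langle m'\rangle-\rho=O(\rho),\qquad U:=1-\frac{|m|^2}{m^2}=\frac{2iv}m .$$

Hence $|\langle fUu\rangle|\lesssim1$. Here $|U|\sim\rho$ and $\operatorname{Re}U=2v^2/|m|^2\sim\rho^2$. Inserting $u=\langle f,u\rangle f+u^\perp$, we obtain

$$\rho^2|\langle f,u\rangle|\lesssim1+\rho\|u^\perp\|_2 .$$

With (4.2) this gives $\rho^2\|u\|_2\lesssim1+(\rho^2\|u\|_2)^{1/2}$, so $\|u\|_2\lesssim\rho^{-2}$. By (4.1) and A2, also $\|m'\|\lesssim\rho^{-2}$. Combining this with $\|m'\|\lesssim\rho/\eta$, we conclude that $\|m'\|^3\lesssim\rho^{-2}(\rho/\eta)^2=\eta^{-2}$. ∎

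From now on $m$ denotes the continuous extension to $\overline{\mathbb H}$. It still satisfies (2.1), (3.1) and (3.2). Stieltjes inversion gives $v_x(d\tau)=v_x(\tau)\,d\tau$, and $\operatorname{supp}v$ is a non-empty subset of $[-\Sigma,\Sigma]$. At real points with $\rho>0$, Lemma 3.2 holds by continuity, and $Ff=f$.

## 5 Normal form when generating density is small

In this section we prove Theorem 2.4. We may assume that

$$0<\rho_1:=\rho(\tau_1)\le\varepsilon_* .$$

Indeed, a zero of $\rho$ in $\operatorname{supp}v$ is a limit of such points, so it is covered after halving $\delta$. The thresholds $\varepsilon_*,\delta\sim1$ will be decreased finitely many times.

### 5.1 Inverse of the averaged solution

Put $\mu=\operatorname{Re}\langle m(\tau_1)\rangle$ and $t(z)=\langle m(z)\rangle-\mu$. Then $t(\tau_1)=i\rho_1$, and Proposition 4.1 gives

$$|t(z)|\le\varepsilon_*+C\delta^{1/3},\qquad|z-\tau_1|\le\delta.\tag{5.1}$$

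**Lemma 5.1 (Local inverse).** *There are $r_0\sim1$ and real holomorphic functions $M:\mathbb D_{r_0}\to\mathscr B$ and $\phi:\mathbb D_{r_0}\to\mathbb C$, with $|M|\sim1$ and $|\phi|\lesssim1$, such that*

$$-\frac1{M(t)}=\phi(t)+a+SM(t),\qquad\langle M(t)\rangle=\mu+t,\tag{5.2}$$

$$m(z)=M(t(z)),\qquad z=\phi(t(z)),\qquad z\in\overline{\mathbb H},\ |z-\tau_1|\le\delta.\tag{5.3}$$

*Proof.* In this proof $m$, $F$ and $f$ without an argument are evaluated at $\tau_1$. Let $n=|m|\operatorname{sign}\operatorname{Re}m$, with $\operatorname{sign}0=1$. Then $n$ is real, $n^2=|m|^2$ and $n=m+O(\rho_1)$. The map

$$G(g,\zeta)=\bigl(-1/g-\zeta-a-Sg,\ \langle g\rangle-\mu\bigr)$$

is holomorphic and $O(1)$ on a ball of radius $\sim1$ around $(n,\tau_1)$ in $\mathscr B\times\mathbb C$. Moreover, $G(n,\tau_1)=O(\rho_1)$.

We claim that $\|DG(n,\tau_1)^{-1}\|\lesssim1$. With $u=g/|m|$, the equation $DG(n,\tau_1)(g,\zeta)=(e,t)$ reads

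$$(1-F)u=|m|(e+\zeta),\qquad\langle|m|u\rangle=t .$$

The operator $1-F$ annihilates $f$. By (3.3) it has an inverse of norm $\lesssim1$ on the orthogonal complement of $f$. Pairing the first equation with $f$ determines $\zeta$. The first equation then determines $u^\perp$, and the second determines $\langle f,u\rangle$. Since $\langle|m|f\rangle\sim1$, we get a unique solution in $L^2\times\mathbb C$, with $\|g\|_2+|\zeta|\lesssim\|e\|+|t|$. By A2, the formula $g=|m|^2(Sg+e+\zeta)$ gives the unique pointwise solution and the same bound for $\|g\|$. This proves the claim.

Cauchy's estimates give $\|D^2G\|\lesssim1$ on a smaller ball, so the inverse function theorem applies with uniform radii. Thus $G$ is injective on a ball $B$ of radius $\sim1$ around $(n,\tau_1)$, on which $|g|\sim1$. It has a holomorphic inverse, with values in $B$, on a ball of radius $\sim1$ around $G(n,\tau_1)$. For small $\varepsilon_*$ the latter ball contains $\{0\}\times\mathbb D_{r_0}$ with $r_0\sim1$. Define

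$$(M(t),\phi(t))=G^{-1}(0,t).$$

These functions are real, because $G$ commutes with complex conjugation and $B$ is invariant under it. For small $\varepsilon_*$ and $\delta$, Proposition 4.1 and (5.1) give $(m(z),z)\in B$ and $|t(z)|<r_0/2$. Since $G(m(z),z)=(0,t(z))$, injectivity proves (5.3). ∎

By Cauchy's estimates, each derivative of $M$ and $\phi$ is $O(1)$ on $\mathbb D_{r_0/2}$.

**Lemma 5.2 (Non-degeneracy).** *We have $|\phi(0)-\tau_1|+|\phi'(0)|\lesssim\rho_1$ and $M'(0)\sim1$. Moreover, there is $\sigma\sim1$ such that*

$$|\phi''(0)|\le\sigma\quad\Longrightarrow\quad\phi'''(0)\le-\sigma.\tag{5.4}$$

*Proof.* By (5.3), $\phi(i\rho_1)=\tau_1$ and $M(i\rho_1)=m(\tau_1)$. Hence $\phi(0)=\tau_1+O(\rho_1)$ and $M(0)=m(\tau_1)+O(\rho_1)$. The imaginary parts of the Taylor expansions give

$$0=\rho_1\phi'(0)+O(\rho_1^3),\qquad v(\tau_1)=\rho_1M'(0)+O(\rho_1^3).$$

As $v(\tau_1)\sim\rho_1$, the first two claims follow.

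Put $N=-1/M$ and $g=M'/M$. By (5.2),

$$N'=\phi'+SM',\qquad N''=\phi''+SM'',\qquad\langle M'\rangle=1,\qquad\langle M''\rangle=0 .$$

Direct differentiation gives $MN'=g$ and

$$X:=M''/M=g'+g^2,\qquad Y:=MN''=g'-g^2 .$$

The symmetry of $S$ now yields

$$\phi''=\langle M'N''-M''N'\rangle=\langle g(Y-X)\rangle=-2\langle g^3\rangle .$$

Differentiating once more, we arrive at

$$\phi'''=-6\langle g^2g'\rangle=-\tfrac32\langle X^2-Y^2\rangle .\tag{5.5}$$

We evaluate at $t=0$, where all these functions are real. Since $X-Y=2g^2\sim1$, we have $\|X\|_2+\|Y\|_2\gtrsim1$. Also $Y=M\,SM''+\phi''M$, where $\langle M''\rangle=0$ and $|M|=(1+O(\varepsilon_*))|m(\tau_1)|$. For small $\varepsilon_*$, (3.4) therefore gives $\|Y\|_2\le(1-c)\|X\|_2+C|\phi''|$. With new constants,

$$\|X\|_2-\|Y\|_2\ge c\bigl(\|X\|_2+\|Y\|_2\bigr)-C|\phi''| .$$

If $|\phi''(0)|$ is below a small constant, the right side is $\gtrsim1$. Then $\langle X^2-Y^2\rangle\gtrsim1$, and (5.4) follows from (5.5). ∎

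### 5.2 Exact polynomial equation

Let $\mathcal A$ be the real Banach algebra of bounded real holomorphic functions $\mathbb D_1\to\mathbb C$, with norm $\|\cdot\|_\infty$. We write $t$ for the identity function. The next lemma is the normal form of [CFU57, Lev60], in a version that makes its uniformity explicit.

**Lemma 5.3 (Perturbations of a monomial).** *There is an absolute constant $c_*>0$ with the following property. Suppose $d\in\{2,3\}$, $\psi\in\mathcal A$ and $\|\psi-t^d\|_\infty\le c_*$. Then*

$$\psi=\chi^2+q_0\quad(d=2),\qquad\qquad\psi=\chi^3-3p_0\chi+q_0\quad(d=3),$$

*with $p_0,q_0\in[-1,1]$, $\chi\in\mathcal A$ and $\|\chi-t\|_\infty\le1/8$.*

*Proof.* Consider the polynomial map $(\chi,p_0,q_0)\mapsto\chi^3-3p_0\chi+q_0$ from $\mathcal A\times\mathbb R^2$ to $\mathcal A$. Its derivative at $(t,0,0)$ is

$$(u,p_0,q_0)\mapsto3t^2u-3p_0t+q_0 .$$

This is an isomorphism, since each element of $\mathcal A$ is uniquely an affine function plus $t^2$ times an element of $\mathcal A$. The inverse function theorem gives the claim. For $d=2$ the same argument applies to the derivative $(u,q_0)\mapsto2tu+q_0$. ∎

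*Proof of Theorem 2.4.* **Step 1 (Choice of degree).** Write $\phi(t)=\tau_1+\sum_{j\ge0}c_jt^j$. By Lemma 5.2, $|c_0|+|c_1|\lesssim\varepsilon_*$. Let $0<\ell\le\min\{1,r_0/2\}$ satisfy $2\ell^2\le\sigma$, and require $\varepsilon_*\le\ell^9$. Set

$$(d,R)=\begin{cases}(3,\ell)&\text{if }|c_2|\le\ell^2,\\(2,\ell^3)&\text{if }|c_2|>\ell^2,\end{cases}\qquad\qquad\psi(t)=\frac{\phi(Rt)-\tau_1}{c_dR^d}.$$

In the first case $c_3\le-\sigma/6$ by (5.4), and $\|\psi-t^3\|_\infty\lesssim(\varepsilon_*+\ell^4)/\ell^3\lesssim\ell$. In the second case $\|\psi-t^2\|_\infty\lesssim(\varepsilon_*+\ell^9)/\ell^8\lesssim\ell$. The constants here do not depend on $\ell$.

Fix $\ell\sim1$ so small that Lemma 5.3 applies to $\psi$, and that $|M'(t)/M'(0)-1|\le1/4$ on $\mathbb D_\ell$. With $b=|c_d|^{1/d}R\sim1$, the lemma gives

$$\phi(Rt)=P(b\chi(t)),\qquad|t|<1,$$

with $P$ as in (a). In the cubic case $p=b^2p_0$, and the coefficient of $w^3$ is $-1$ because $c_3<0$.

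**Step 2 (Change of variable).** Cauchy's estimate gives $|\chi'-1|\le1/4$ on $\mathbb D_{1/2}$, so $\chi$ is injective there. By Rouché's theorem, $\chi(\mathbb D_{1/2})\supset\mathbb D_{3/8}$. The inverse $\chi^{-1}:\mathbb D_{3/8}\to\mathbb D_{1/2}$ is real and satisfies $|(\chi^{-1})'-1|\le1/3$.

By (5.1) we can decrease $\varepsilon_*$ and $\delta$ so that $|t(z)|<R/16$. Put

$$r=\frac{3b}{16},\qquad H(w)=M\bigl(R\chi^{-1}(w/b)\bigr),\qquad w(z)=b\chi\bigl(t(z)/R\bigr).$$

Then $w$ is continuous, $|w(z)|<r$, and (2.8) follows from (5.3). By the chain rule, $H'$ is $(R/b)M'(0)$ times a function within distance $2/3$ of $1$. This proves (b).

**Step 3 (Identification of the root).** Since $H$ is real,

$$\operatorname{Im}H(\xi+iy)=y\,A(\xi+iy),\qquad A(\xi+iy):=\int_0^1\operatorname{Re}H'(\xi+i\lambda y)\,d\lambda\sim1.\tag{5.6}$$

For $z\in\mathbb H$ we have $\operatorname{Im}m(z)>0$, and hence $w(z)\in\mathbb H$.

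For such $z$ the equation $P(w)=z$ has exactly one root in $\mathbb H$. This is clear for $P=q\pm w^2$. In the cubic case no root is real, so the number of roots in $\mathbb H$ does not depend on $(z,p)\in\mathbb H\times\mathbb R$. At $(z,p)=(q+i,0)$ the roots are $i$ and $(\pm\sqrt3-i)/2$, so this number is one.

This proves (c) for $z\in\mathbb H$. It extends to real $z$ by continuity of the roots. ∎

## 6 Shape of generating density where it is small

The formulas $\sinh3\theta=(2\cosh2\theta+1)\sinh\theta$ and $\cosh3\theta=(2\cosh2\theta-1)\cosh\theta$ turn Definition 2.2 into

$$\Psi_{\rm edge}\Bigl(\frac{\cosh3\theta-1}2\Bigr)=\frac{|\sinh\theta|}2,\qquad\Psi_{\min}(\sinh3\theta)=\cosh\theta-1 .\tag{6.1}$$

In particular,

$$\begin{gathered}\Psi_{\rm edge}(\lambda)\sim\min\{\lambda^{1/2},\lambda^{1/3}\},\qquad\Psi_{\rm edge}(\lambda)=\tfrac13\lambda^{1/2}+O(\lambda),\\\Psi_{\min}(\lambda)\sim\min\{\lambda^2,|\lambda|^{1/3}\}.\end{gathered}\tag{6.2}$$

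It suffices to prove (2.5) for $|\omega|\le\delta/2$. For larger $|\omega|$ we have $\Psi(\omega)\gtrsim1$, because $\Delta,\rho_k\lesssim1$. The error term then dominates all other terms.

Fix $\tau_1$ as in Theorem 2.4, and let $J=[\tau_1-\delta,\tau_1+\delta]$. For $\tau\in J$ write $w(\tau)=\xi+iy$. By (5.6) and Proposition 4.1,

$$v=y\,A(w),\qquad y\sim\rho\lesssim\varepsilon_*+\delta^{1/3}\qquad\text{on }J.\tag{6.3}$$

By Cauchy's estimates, the first and second derivatives of $A$ are $O(1)$ on $\mathbb D_r$. Decreasing $\varepsilon_*$ and $\delta$ does not affect the other constants in Theorem 2.4. We first decrease both, so that $y$ is as small on $J$ as is needed below. We then fix $\delta$ and take $\varepsilon_*$ small compared with it.

By (c), $y=y(\tau)$ is the largest imaginary part of a root of $P(w)=\tau$. We use this to define $y(\tau)$ for all $\tau\in\mathbb R$. For cubic $P$, separating real and imaginary parts shows that the non-real roots are given by

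$$y^2=3(\xi^2-p),\qquad\tau=q+8\xi^3-6p\,\xi .\tag{6.4}$$

### 6.1 Expansion around interior minima

**Proposition 6.1 (Cusp or non-zero minimum).** *Suppose $P$ is cubic with $p\le0$. Then $J\subset\operatorname{supp}v$, and $\rho$ has exactly one local minimum $\gamma$ in the interior of $J$. It satisfies*

$$\rho(\gamma)\le\rho(\tau_1),\qquad|\gamma-\tau_1|\lesssim\rho(\tau_1)^3,$$

*and (2.5) holds at $\tau_0=\gamma$ with $\Psi$ as in (2.7).*

*Proof.* Write $p=-s^2$ with $s\ge0$. The map $\xi\mapsto\tau$ in (6.4) is an increasing bijection of $\mathbb R$, and $y=\sqrt{3(\xi^2+s^2)}$. So $y$ has at most one zero, and $J\subset\operatorname{supp}v$.

For $s>0$, the substitution $\xi=s\sinh\theta$ gives $y=\sqrt3\,s\cosh\theta$ and $\tau-q=2s^3\sinh3\theta$. By (6.1),

$$y(q+\omega)=\sqrt3\,s+2^{-1/3}\sqrt3\;\Psi(\omega),\tag{6.5}$$

where $\Psi$ is (2.7) with $\rho_k=2^{1/3}s$. For $s=0$, (6.5) follows directly from (6.4).

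Let $\gamma$ minimize $\rho$ on $J$. By (6.3) and (6.4), $|\tau-q|\lesssim\rho(\tau)^3$ on $J$. Applying this to $\gamma$ and $\tau_1$ gives $|\gamma-\tau_1|\le C\rho(\tau_1)^3<\delta/2$. Thus $\gamma$ is a local minimum.

To prove uniqueness, write $\rho^2=3(\xi^2+s^2)K$, with $K=\langle A(w)\rangle^2\sim1$, and differentiate in $\xi$. Where $y>0$ we have $|y'|\le\sqrt3$ and $|y''|\le3/y$. Hence $K'=O(1)$, $K''=O(1/y)$, and

$$(\rho^2)'=6K\xi+O(y^2),\qquad(\rho^2)''=6K+O(y).$$

If $s=0$, the first derivative has the sign of $\xi$, so $\gamma=q$ is the only local minimum. If $s>0$, then $\rho^2$ is strictly convex in $\xi$, and $\gamma$ is again the only one. At $\gamma$ the first formula gives $|\xi|\lesssim\xi^2+s^2$, and so $|\xi|\lesssim s^2$, since $|\xi|\le y$ is small. In both cases,

$$|\gamma-q|\lesssim s^4,\qquad\rho(\gamma)\sim s .$$

For $s>0$, (6.4) gives $|dy/d\tau|\le s^{-2}$. Therefore $y(\gamma+\omega)=y(q+\omega)+O(s^2)$, and this is trivially true for $s=0$. Since $|w|\le2y$, (6.3) gives $v=A(0)y+O(y^2)$. With (6.5) we obtain, for $|\omega|\le\delta/2$,

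$$v(\gamma+\omega)=\sqrt3\,sA(0)+h\,\Psi(\omega)+O\bigl(s^2+\Psi(\omega)^2\bigr),\qquad h:=2^{-1/3}\sqrt3\,A(0).$$

Subtracting the case $\omega=0$ and using $s\sim v_x(\gamma)$ proves (2.5). ∎

### 6.2 Expansion around edges

**Proposition 6.2 (Edge).** *Suppose $P$ is quadratic, or cubic with $p>0$. Then there are $\tau_0\in\partial\operatorname{supp}v$ and $\nu\in\{\pm1\}$ with*

$$0\le\nu(\tau_1-\tau_0)\le C\rho(\tau_1)^2<\delta/2 .\tag{6.6}$$

*The function $\omega\mapsto\rho(\tau_0+\nu\omega)$ vanishes for $\omega\le0$ close to zero and is strictly increasing on $[0,\delta/2]$. The expansion (2.5) holds at $\tau_0$ in the direction $\nu$, with $\Psi$ as in (2.6).*

*Proof.* If $P$ is quadratic, $\{y>0\}$ is a half-line with endpoint $q$. If $P$ is cubic, write $p=s^2$ with $s>0$. By (6.4), $\{y>0\}$ then consists of the two half-lines $|\tau-q|>2s^3$, separated by a gap of length $D=4s^3\lesssim1$.

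Since $\tau_1\in\operatorname{supp}v$, it lies in the closure of one of these half-lines. We parametrize that closure by $\tau=\tau_0+\nu\omega$, $\omega\ge0$. In the quadratic case $\xi=0$ and $y=\omega^{1/2}$. In the cubic case, substituting $\xi=\nu s\cosh\theta$ with $\theta\ge0$ gives $y=\sqrt3\,s\sinh\theta$ and $\omega=2s^3(\cosh3\theta-1)$. By (6.1),

$$y=2^{1/3}\sqrt3\;D^{1/3}\Psi_{\rm edge}(\omega/D).\tag{6.7}$$

In both cases $y\gtrsim\min\{\omega^{1/2},\omega^{1/3}\}$. Since $y(\tau_1)\sim\rho(\tau_1)$, this gives (6.6). In particular, $[\tau_0-\delta/2,\tau_0+\delta/2]$ lies in the interior of $J$. By (6.3), $\rho$ vanishes on one side of $\tau_0$, and $\tau_0\in\partial\operatorname{supp}v$.

Along the half-line, $y$ increases strictly with $\omega$, and $|d\xi/dy|\le1$. For $0<\omega\le\delta/2$, (6.3) therefore gives

$$\frac{dv}{dy}=A(w(\tau_0))+O(y)>0,\qquad v=A(w(\tau_0))\,y+O(y^2).$$

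This proves the monotonicity. For (2.5), it remains to show that $y=c'\Psi+O(\Psi^2)$ for some $c'\sim1$.

If $P$ is cubic and $D\le\delta/2$, the closed gap lies in the interior of $J$. Then $\Delta=D$, and (6.7) is the required relation, with no error.

Otherwise $\rho$ vanishes on an interval of length $\delta/2$ adjacent to $\tau_0$, so $\Delta\sim1$. In the cubic case also $D\sim1$. By (6.2), both $y$ and $\Psi$ are then of the form $c''\omega^{1/2}+O(\omega)$, each with its own $c''\sim1$. Moreover $\Psi^2\sim\omega$ for $\omega\le\delta/2$. The required relation follows. ∎

### 6.3 Proof of Theorem 2.3

Every $\tau_1\in\operatorname{supp}v$ with $\rho(\tau_1)\le\varepsilon_*$ falls under Proposition 6.1 or Proposition 6.2.

Let $\tau_1\in\partial\operatorname{supp}v$. Then $\rho(\tau_1)=0$ and $J\not\subset\operatorname{supp}v$, so Proposition 6.2 applies with $\tau_0=\tau_1$. Hence every connected component of $\operatorname{supp}v$ has length at least $\delta/2$. Since the support is a non-empty compact subset of $[-\Sigma,\Sigma]$, this proves (i). It also proves (iii) at the edges.

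Let $\tau_1$ be a local minimum of $\rho$ in the interior of the support, with $\rho(\tau_1)\le\varepsilon_*$. The strict monotonicity in Proposition 6.2 excludes that case, so Proposition 6.1 applies with $\gamma=\tau_1$. Thus no edge and no other local minimum lies at distance less than $\delta$ from $\tau_1$. All such distances are at most $2\Sigma$. The points $\gamma_k$ specified in (iv) are therefore separated as claimed, their number is $\lesssim1$, and (iii) holds at each of them.

Finally, let $\tau_1\in\operatorname{supp}v$ with $\rho(\tau_1)\le\varepsilon\le\varepsilon_*$. Either Proposition 6.1 places $\tau_1$ within $C\varepsilon^3$ of some $\gamma_k$, or (6.6) places it in one of the edge intervals in (2.4). For $\varepsilon>\varepsilon_*$, the edge intervals cover the whole support once $C\varepsilon_*^2\ge2\Sigma$. This completes the proof of (ii) and (iv). ∎
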